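\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Acal{{\mathcal A}}
\def\Ecal{{\mathcal E}}
\def\Fcal{{\mathcal F}}
\def\Hcal{{\mathcal H}}
\def\Kcal{{\mathcal K}}
\def\Mcal{{\mathcal M}}
\def\Ncal{{\mathcal N}}
\def\Ocal{{\mathcal O}}
\def\Vcal{{\mathcal V}}
\def\Wcal{{\mathcal W}}
\def\Xcal{{\mathcal X}}
\def\Ycal{{\mathcal Y}}
\def\afrak{{\mathfrak a}}
\def\hhat{{\hat h}}
\def\Kbar{{\bar K}}
\def\kbar{{\bar k}}
\def\Cl{\mathrm{Cl}}
\def\dv{\mathrm{div}}
\def\Hom{\mathcal{H}om}
\def\Nm{\mathrm{Nm}}
\def\ord{\mathrm{ord}}
\def\Pic{\mathrm{Pic}}
\def\Proj{\mathrm{Proj}}
\def\Sym{\mathrm{Sym}}
\def\trop{\mathrm{trop}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
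\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Isotriviality, good reduction, and abelian varieties]{Abelian varieties are the only obstruction to isotriviality for polarized dynamical systems with everywhere good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P55, 14D06, 14M22}

\begin{abstract}
Let $K$ be the function field of a curve in characteristic zero, and let $\varphi$ be a polarized endomorphism of a normal projective $K$-variety $X$. We prove that $\varphi$ is isotrivial if and only if it has potential good reduction everywhere and the abelian variety covering the maximal rationally connected quotient of $X$ is isotrivial. In particular, the criterion of Petsche, Szpiro and Tepper for $\PP^N$ holds on every normal rationally connected variety. Nothing is assumed about the special fibers, and good reduction may even be replaced by the existence of a totally invariant divisorial valuation over each place. As an application, a reduced family of rationally connected varieties over a complete curve which carries a fiberwise polarized endomorphism becomes a product after base change. Examples show that the theorem fails for non-normal varieties and in every positive characteristic.
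\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic zero and a complete, nonsingular, geometrically connected curve $C$ over $k$, and put $K=k(C)$. In this paper a {\em polarized dynamical system} is a triple $(X,\varphi,L)$ consisting of a {\em normal}, geometrically integral projective variety $X$ of dimension $n\geq1$, a morphism $\varphi:X\to X$, and an ample line bundle $L$ with $\varphi^*L\simeq L^d$ for some $d\geq2$. Such a system over $K$, or a variety over $K$ or $\Kbar$, is called {\em isotrivial} if over $\Kbar$ it is isomorphic to one defined over $\kbar$.

Isotriviality is responsible for the failure of the Northcott property of canonical heights over function fields; see Benedetto \cite{Benedetto}, Baker \cite{Baker}, Chatzidakis-Hrushovski \cite{CH}, and Gauthier-Vigny \cite{GV}. One would therefore like to detect it place by place. Benedetto, for polynomials, and Baker, in general, showed that an endomorphism of $\PP^1_K$ is isotrivial exactly when it has potential good reduction everywhere. Petsche-Szpiro-Tepper \cite{PST} proved the same for $\PP^N_K$, and asked how far the criterion extends to other polarized dynamical systems. They observed that it cannot hold for all of them, because of the doubling map on a non-isotrivial abelian scheme over a complete curve. Bhatnagar-Levy \cite{BL} later treated the case in which $(X,L)$ is already defined over $k$ and has reductive automorphism group. In all of these criteria the variety is constant and only the map is allowed to vary.

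We answer the question of \cite{PST} for normal varieties in characteristic zero: abelian varieties are the only obstruction. By work of Nakayama-Zhang \cite{NZ} and Meng-Zhang \cite{MZ}, the maximal rationally connected (MRC) quotient of $X_\Kbar$ has a distinguished model $Y$, and there is a minimal finite cover $A_X\to Y$, \'etale in codimension one, by an abelian variety. This abelian variety depends only on $X$, and it is zero exactly when $X$ is rationally connected.

We use two notions of reduction at a place $v$ of $K$. Following \cite{PST}, we say that $\varphi$ has {\em good reduction} at $v$ if it extends to an endomorphism of some flat projective $\Ocal_v$-scheme with generic fiber $X$, and {\em potential good reduction} if this holds at a place over $v$ of some finite extension of $K$. The special fiber is arbitrary. For the second notion, recall that a valuation $w$ of $K(X)$ extending $\ord_v$ is {\em divisorial} if it comes from a component of the special fiber of a normal projective model, and put $\varphi(w)=w\circ\varphi^*$. We say that $\varphi$ has {\em birationally good reduction} at $v$ if there is a nonempty finite set $S$ of such valuations with $\varphi^{-1}(S)\subseteq S$. Here $\varphi$ is not required to be a morphism on any model.

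\begin{thm}\label{Main}
Let $K=k(C)$ be a function field of characteristic zero, and let $(X,\varphi,L)$ be a polarized dynamical system over $K$. The following are equivalent:
\begin{quote}
{\bf (a)} $(X,\varphi,L)$ is isotrivial; \\
{\bf (b)} $A_X$ is isotrivial, and $\varphi$ has potential good reduction at every place of $K$; \\
{\bf (c)} $A_X$ is isotrivial, and $\varphi$ has birationally good reduction at every place of $K$.
\end{quote}
\end{thm}

The condition on $A_X$ is often automatic.

\begin{cor}\label{RCCor}
Suppose that $X$ is rationally connected, or that $X$ is isotrivial as a variety. Then isotriviality of $(X,\varphi,L)$, everywhere potential good reduction, and everywhere birationally good reduction are equivalent.
\end{cor}

In the first case the constancy of $X$ is part of the conclusion. The second case removes the reductivity hypothesis of \cite{BL}, for normal varieties in characteristic zero. Even for $X=\PP^N$ we assume less than \cite{PST}, since projective space may degenerate and the map may acquire indeterminacy. On the other hand, the results of \cite{PST} and \cite{BL} also hold in positive characteristic, and ours do not. We show in $\S$~\ref{ExSect} that Corollary~\ref{RCCor} fails for a toric surface in every characteristic $p>0$, and for a non-normal rational surface in characteristic zero.

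The proof runs as follows. In $\S$~\ref{ProdSect} we show that birationally good reduction gives a $\varphi$-invariant product formula on $K(X)$, and hence a notion of degree. If the cotangent bundle has degree at most zero, the system is isotrivial. In $\S$~\ref{ProofSect} we treat the case of positive degree. We take the maximal destabilizing subsheaf of the differentials relative to the constants of the product formula, and show that its determinant yields a regular differential form on a cyclic cover of $X$. This form produces a non-isotrivial abelian variety, which the Reid-Tai criterion allows us to compare with $A_X$.

Several ingredients are adapted from other settings. The product formula is a form of the Mahler formula of Chambert-Loir and Thuillier \cite{CLT}. The passage from numerically flat direct images to isotriviality is familiar from work on nef anticanonical bundles, for instance Cao-H\"oring \cite{CaoHoring}. Our use of Siu's inequality is modelled on Yuan \cite{Yuan}, and the idea of bounding poles by iteration goes back to Broustet-H\"oring \cite{BH}. The Reid-Tai criterion was applied to quotients of abelian varieties by Koll\'ar-Larsen \cite{KL}.

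In $\S$~\ref{AppSect} we apply Theorem~\ref{Main} to families of rationally connected varieties over a complete curve, extending results on projective bundles due to Amerik \cite{Amerik} and to \cite{PST}, and we identify the surfaces on which the original criterion can fail.

\section{Preliminaries}

\subsection{Review of the MRC quotient}\label{MRCSect}

In this subsection the ground field is algebraically closed of characteristic zero. The MRC fibration of a variety has geometrically integral generic fiber. Every regular differential form on a resolution is pulled back from its base, and every dominant rational map to a non-uniruled variety factors through it. See \cite{Kollar}, Ch. IV, for background.

\begin{prop}\label{MRC}
Let $(X,\varphi,L)$ be a polarized dynamical system. There are a normal projective model $Y$ of the MRC quotient of $X$, an abelian variety $A_X$, and a finite Galois morphism $A_X\to Y$ \'etale in codimension one, all canonically attached to $X$, such that:
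\begin{quote}
{\bf (a)} $\varphi$ induces a polarized endomorphism of $Y$, which lifts to a polarized endomorphism $\psi$ of $A_X$; \\
{\bf (b)} every automorphism of $X$ induces an automorphism of $Y$, which lifts to $A_X$; \\
{\bf (c)} $Y=X$ if $X$ is not uniruled.
\end{quote}
\end{prop}
\begin{proof}
Take for $Y$ the base of the special MRC fibration, to which all surjective endomorphisms descend (\cite{Nakayama}, Thms. 4.18 and 4.19). By \cite{MZ}, Prop. 1.6, the endomorphism induced by $\varphi$ is polarized, {\bf (c)} holds, and $Y$ has a cover by an abelian variety which is \'etale in codimension one. By \cite{NZ}, Lemma 2.12, there is a Galois cover $A_X\to Y$ of this kind through which all others factor. Since $K_Y\sim_\QQ0$, surjective endomorphisms of $Y$ are \'etale in codimension one, and therefore lift.
\end{proof}

We take a fixed point of $\psi$ as the origin of $A_X$, so that $\psi$ is an isogeny. The tensor product of the function fields of $X$ and $A_X$ over that of $Y$ is a field; let $\hat X$ be the normalization of $X$ in it. The pair $(\varphi,\psi)$ defines a polarized endomorphism of $\hat X$, and $\hat X\dashrightarrow A_X$ is equivariant with geometrically integral generic fiber.

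\subsection{Extending $K$, and the easy implications}\label{ExtSect}

We use the following standard fact. If two extensions of a field are linearly disjoint and one is finite, then valuations on them which agree on the base field have a common extension to the compositum.

It follows that birationally good reduction descends from a finite extension of $K$: restrict the set $S$ to $K(X)$. It also passes to every {\em cover} of $(X,\varphi,L)$, by which we mean a system over a finite extension $K'$ with a finite surjective equivariant morphism to $X_{K'}$, polarized by the pullback of $L$. For this, take all extensions of the members of $S$.

Clearly {\bf (a)} implies {\bf (b)} in Theorem~\ref{Main}. If $\varphi$ extends to a flat projective $\Ocal_v$-model, it extends to the normalization. A point mapping to a generic point of the special fiber is itself such a point, for reasons of dimension. So the components of the special fiber form a set $S$ as required, and {\bf (b)} implies {\bf (c)}.

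In proving that {\bf (c)} implies {\bf (a)} we may assume $k=\CC$. Indeed, the data are defined over a finitely generated field, and by specialization isotriviality is unaffected by enlarging an algebraically closed constant field. Then $\Kbar$ is abstractly isomorphic to $\CC$, so complex methods apply to $X_\Kbar$ as well. We may also replace $L$ by a power, because a root of a constant line bundle is constant. {\em From now on $k=\CC$ and $L$ is very ample.} We write $\rho:\tilde X\to X$ for a resolution, and keep the same name for a line bundle and its pullbacks.

\subsection{Divisor classes}

For a Weil divisor $D$ on $X$ put $\deg_LD=D\cdot L^{n-1}$. Then $\deg_L\varphi^*D=d\deg_LD$ and $\deg_L\varphi_*D=d^{n-1}\deg_LD$. A finite linear projection $X\to\PP^n$ shows that
\begin{equation}\label{Cone}
\text{every effective $D$ is contained in a member of $|L^m|$, where $m=\deg_LD$.}
\end{equation}

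\begin{lem}\label{ClLemma}
There is a nonzero $P\in\ZZ[T]$ such that $P(\varphi^*)$ annihilates the divisor class group $\Cl(X)$. Every class fixed by $\varphi^*$ is torsion.
\end{lem}
\begin{proof}
Since $\Cl(X)$ injects into $\Cl(X_\Kbar)$, we may work over $\Kbar\simeq\CC$. Then $\Cl(X)$ is an extension of a finitely generated group $\Gamma$ by $\Pic^0(\tilde X)$, on which $\varphi^*$ acts as an endomorphism of abelian varieties. This gives $P$.

Suppose $\varphi^*D\sim D$, so that $d^{nj}D\sim\varphi^j_*D$ for all $j$. By $(\ref{Cone})$, and because the pseudoeffective cone of $\tilde X$ contains no line, an effective divisor of degree $m$ has norm $O(m)$ in $\Gamma\otimes\RR$. Thus $d^{nj}D$ has norm $O(d^{(n-1)j})$, and a multiple of $D$ lies in $\Pic^0(\tilde X)$. Finally, $\varphi^*$ multiplies the positive definite form $i\int\omega\wedge\bar\omega\wedge c_1(L)^{n-1}$ on $H^0(\tilde X,\Omega^1)$ by $d$ (compare \cite{NZ}, Lemma 2.3). Hence $\varphi^*-1$ is an isogeny of $\Pic^0(\tilde X)$.
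\end{proof}

\subsection{Valuations and differentials}\label{DiffSect}

Put $\Kcal=K(X)$. A {\em model} is now a normal projective $k$-variety $\pi:\Ycal\to C$ with function field $\Kcal$, and $F$ denotes a fiber of $\pi$. A {\em valuation} of $\Kcal$ is a positive multiple of $\ord_D$, for a prime divisor $D$ on some model. It is {\em horizontal} if it is trivial on $K$. Let $\Nm_j:\Kcal\to\Kcal$ be the norm along $\varphi^j$. Then
\begin{equation}\label{NormEq}
w(\Nm_ju)=d^{nj}\,\EE_j\,w'(u),
\end{equation}
where $\EE_j$ denotes the average over all $w'$ with $\varphi^j(w')=w$, weighted by local degree.

Let $\Kcal_1$ be a $\varphi^*$-stable field between $K$ and $\Kcal$, and let $\Omega=\Omega_{\Kcal/\Kcal_1}$. Since $\Kcal_1$ is algebraic over $\varphi^*\Kcal_1$, the image of $\varphi^*:\Omega\to\Omega$ spans $\Omega$. A valuation $w$ with uniformizer $x$ defines two $\Ocal_w$-lattices in $\Omega$:
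\begin{equation*}
\Omega_w=\sum_{u\in\Ocal_w}\Ocal_w\,du,\hskip1cm \Omega_w^{\log}=\sum_{u\in\Kcal^\times}\Ocal_w\frac{du}{u}=\Omega_w+\Ocal_w\frac{dx}{x}.
\end{equation*}
They coincide if $w$ is nontrivial on $\Kcal_1$. Otherwise $\Omega_w$ is the kernel of the residue map from $\Omega_w^{\log}$ onto the residue field. As the characteristic is zero, $\Omega_w^{\log}$ is compatible with finite extensions of $(\Kcal,w)$, under which the residue is multiplied by the ramification index. The lattice $\Omega_w$ is compatible with unramified extensions.

For a subspace $V\subseteq\Omega$ and an element $\sigma$ of a symmetric or exterior power of $V$, or of a tensor power of one of these, let $w(\sigma)$ be the least valuation of a coordinate of $\sigma$ with respect to a basis of $V\cap\Omega_w$. Define $w^{\log}(\sigma)$ likewise using $V\cap\Omega_w^{\log}$. Then $w^{\log}(\sigma)\geq w(\sigma)$, and
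\begin{equation}\label{Pull}
w^{\log}(\varphi^*\sigma)=\varphi(w)^{\log}(\sigma);\hskip.7cm w(\varphi^*\sigma)=\varphi(w)(\sigma)\ \text{ if $\varphi$ is unramified at $w$.}
\end{equation}

\section{An Invariant Product Formula}\label{ProdSect}

In $\S$~\ref{ProdSect} and $\S$~\ref{ProofSect} we assume that $\varphi$ has birationally good reduction at every place.

\subsection{The invariant valuations}

For $u\in\Kcal^\times$ let $\|u\|$ be the degree $\deg_L$ of its polar divisor on $X$. We begin with a standard estimate of Izumi type; compare \cite{BFJ}.

\begin{lem}\label{Izumi}
If $w$ and $w'$ both extend $\ord_v$, then $|w(u)-w'(u)|=O(\|u\|)$ for $u\in\Kcal^\times$.
\end{lem}
\begin{proof}
By $(\ref{Cone})$, $u$ is a quotient of two sections of $L^m$ with $m=\|u\|$. Let $s$ be either one. Take a nonsingular model on which $w$ and $w'$ appear and to which $L$ extends, and an ample divisor $\Acal$ on it. Write the fiber over $v$ as $\sum b_GG$, and near this fiber write $\dv(s)=D+\sum a_Gb_GG$ with $D\geq0$ horizontal. For each component $G'$ we have $0\leq D\cdot G'\cdot\Acal^{n-1}\leq D\cdot F\cdot\Acal^{n-1}=O(m)$. Therefore
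\begin{equation*}
\sum_{G\neq G'}(a_G-a_{G'})\,b_G\,(G\cdot G'\cdot\Acal^{n-1})=O(m).
\end{equation*}
The fiber is connected, so these linear forms vanish simultaneously only on constant vectors $(a_G)$. Hence all differences $a_G-a_{G'}$ are $O(m)$.
\end{proof}

\begin{prop}\label{Unique}
For each place $v$ there is exactly one nonempty finite set $S$ of valuations extending $\ord_v$ with $\varphi^{-1}(S)\subseteq S$, and it has a single element $w_v$.
\end{prop}
\begin{proof}
A union of two such sets is another, so it suffices to show that $|S|=1$. Every valuation has a preimage, so $\varphi$ permutes $S$. For $w,w'\in S$ and sufficiently divisible $j$, equation $(\ref{NormEq})$ and Lemma~\ref{Izumi} give
\begin{equation*}
d^{nj}|w(u)-w'(u)|=O(\|\Nm_ju\|)=O(d^{(n-1)j}).
\end{equation*}
Thus $w=w'$.
\end{proof}

On any given model, $w_v$ is the order of vanishing along the fiber for all but finitely many $v$. By Abhyankar's lemma we may extend $K$ so that {\em every $w_v$ has value group $\ZZ$}.

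\subsection{Heights and degrees}

Let $\Xcal$ be the normalization of the closure of $X$ in $\PP^M\times C$, for an embedding given by $L$, and let $\Hcal$ be the pullback of $\Ocal(1)$. A model is {\em admissible} if it is nonsingular, dominates $\Xcal$, and carries every $w_v$ as a prime divisor. We write line bundles on models additively.

Fix an isomorphism $\varphi^*L\simeq L^d$. As in Zhang \cite{Zhang}, the $\QQ$-line bundles $\Hcal_j=d^{-j}\varphi^{j*}\Hcal$ are semiample extensions of $L$ to suitable models. The difference $\Hcal_1-\Hcal_0$ is a vertical divisor. Summing a geometric series, we find an effective divisor $Z$ on $C$ with
\begin{equation}\label{Cauchy}
-d^{-j}\pi^*Z\leq\Hcal_i-\Hcal_j\leq d^{-j}\pi^*Z\hskip1cm(i\geq j\geq0).
\end{equation}
For a rational section $s$ of $L^m$, let $w(s)$ be the limit as $j\to\infty$ of its valuation as a section of $m\Hcal_j$. Then $w(\varphi^*s)=\varphi(w)(s)$, and we use this definition to extend the notation of $\S$~\ref{DiffSect} to tensors twisted by $L^m$. Since $w_v$ is fixed by $\varphi$, we have $(d-1)w_v(s)\in\ZZ$. Replacing $(L,\Hcal)$ by a power, we assume that $w_v(s)\in\ZZ$.

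The canonical height of a divisor $D$ on $X$, with closure $\bar D$, is $\hhat(D)=\lim(\bar D\cdot\Hcal_j^n)/(L^n)$. If $D$ is effective then $\hhat(D)\geq0$, and by $(\ref{Cauchy})$ the $j$-th term differs from the limit by $O(d^{-j}\deg_LD)$. The projection formula gives
\begin{equation}\label{HeightEq}
\hhat(\varphi_*D)=d^n\hhat(D),\hskip1cm\hhat(\varphi^*D)=\hhat(D).
\end{equation}

The {\em essential} valuations are the $w_v$, with weight $h_{w_v}=1$, and the $w=\ord_D$ for prime divisors $D$ of $X$ with $\hhat(D)>0$, with weight $h_w=\hhat(D)$. Up to scaling, this collection is stable under $\varphi$ and $\varphi^{-1}$, and the essential valuations of a cover are exactly the extensions of those of $X$. For a Cartier divisor $D$ on a model put
\begin{equation*}
\deg D=\sum_{w\text{ essential}}h_w\,w(D).
\end{equation*}
Thus $\deg F=1$, effective divisors have nonnegative degree, and $\deg\varphi^*D=\deg D$ by $(\ref{HeightEq})$.

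\begin{prop}\label{Product}
With the above notation:
\begin{quote}
{\bf (a)} $\sum h_w\,w(u)=0$ for all $u\in\Kcal^\times$; \\
{\bf (b)} $\deg D=\lim(D\cdot\Hcal_j^n)/(L^n)$ for every divisor $D$ on an admissible model; \\
{\bf (c)} $\varphi$ is unramified at every essential valuation.
\end{quote}
\end{prop}
\begin{proof}
{\bf (a)} Call the sum $\Phi(u)$. On $\Xcal$ we have $\dv(u)\cdot\Hcal^n/(L^n)=0$. The horizontal part of $\dv(u)$ contributes $\hhat(\dv_Xu)+O(\|u\|)$ to this number. The part over $v$ contributes a weighted average of the valuations of $u$ at the components of the fiber. This is $w_v(u)+O(\|u\|)$ by Lemma~\ref{Izumi}, with no error outside a fixed finite set of places. So $\Phi(u)=O(\|u\|)$. But $\Phi(\Nm_ju)=d^{nj}\Phi(u)$ by $(\ref{NormEq})$ and $(\ref{HeightEq})$, whereas $\|\Nm_ju\|\leq d^{(n-1)j}\|u\|$. Hence $\Phi(u)=0$.

{\bf (b)} We may assume $D$ very ample. By {\bf (a)} we may replace it, for each $j$, by a general member of its linear system. Its pullback to a model carrying $\Hcal_j$ is then the closure of an effective divisor $D_X$ on $X$, with $\deg_LD_X$ independent of $j$. So $\deg D=\hhat(D_X)=(D\cdot\Hcal_j^n)/(L^n)+O(d^{-j})$.

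{\bf (c)} This is clear for $w_v$, because $\varphi(w_v)=w_v$. Let $\omega$ be a nonzero rational $n$-form on $X$, and write $\varphi^*\omega=u\omega$. Then $w_v(u)=0$ for all $v$ by $(\ref{Pull})$, and $\dv_Xu=\varphi^*\dv(\omega)-\dv(\omega)+R$, where $R$ is the ramification divisor. By {\bf (a)} and $(\ref{HeightEq})$ we get $\hhat(R)=0$.
\end{proof}

For a nonzero rational section $s$ of $L$ it follows that $\sum h_ww(s)=\lim d^{-j}\deg\Hcal=0$. For a subspace $V$ of a space of differentials as in $\S$~\ref{DiffSect}, we define $\deg V=\sum h_ww(\eta)$, where $\eta$ is any generator of $\det V$. By $(\ref{Pull})$, $(\ref{HeightEq})$ and part {\bf (c)}, the span of $\varphi^*V$ has the same degree as $V$.

\subsection{The field of constants}

Put
\begin{equation*}
\Kcal_0=\{u\in\Kcal\mid w(u)\geq0\text{ for all essential }w\},\hskip1cm\kappa=\deg\Omega_{\Kcal/K}.
\end{equation*}
By the product formula, $\Kcal_0$ is a field on which all essential valuations are trivial. It contains $k$ and is stable under $\varphi^*$. The corresponding field of a cover is algebraic over $\Kcal_0$, as one sees by taking characteristic polynomials over $\Kcal$.

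\begin{lem}\label{RelDeg}
Let $\Kcal_1=\Kcal_0K$. Then $\deg\Omega_{\Kcal/\Kcal_1}=\kappa$.
\end{lem}
\begin{proof}
Let $u_1,\dots,u_b$ be a transcendence basis of $\Kcal_0/k$, and let $\zeta=du_1\wedge\dots\wedge du_b\in\bigwedge^b\Omega_{\Kcal/K}$. The residues of the $u_i$ at $w_v$ are algebraically independent, so $w_v(\zeta)=0$. In particular $\zeta\neq0$, and $\zeta$ generates the determinant of the kernel of $\Omega_{\Kcal/K}\to\Omega_{\Kcal/\Kcal_1}$. Degrees are additive, so it suffices to show that the effective divisor $D=\sum\ord_E(\zeta)E$, summed over the essential prime divisors $E$ of $X$, is zero. Since $\varphi^*\zeta\in\Kcal_0^\times\zeta$, equation $(\ref{Pull})$ gives $\varphi^*D=D$. Thus $d\deg_LD=\deg_LD$ and $D=0$.
\end{proof}

\subsection{The case of nonpositive degree}

\begin{prop}\label{Criterion}
If $\kappa\leq0$, then $(X,\varphi,L)$ is isotrivial.
\end{prop}
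\begin{proof}
For $a,m\geq0$ let $\Vcal_{a,m}$ be the vector bundle on $C$ with generic fiber $H^0(\tilde X,\omega_{\tilde X}^a\otimes L^m)$ whose stalk at $v$ is defined by $w_v(s)\geq0$. These stalks are lattices by Lemma~\ref{Izumi}, and for almost all $v$ they are the stalks of a direct image from a fixed model.

All slopes of $\Vcal_{a,m}$ are at most zero. Otherwise it has a semistable subbundle $\Vcal$ of positive degree, and $(\Sym^N\Vcal)(-v)$ is globally generated for large $N$. Multiplication then gives a nonzero global section $s$ of $\Vcal_{Na,Nm}(-v)$, so that $Na\kappa=\sum h_ww(s)\geq1$, which is false.

We claim that all slopes of $\Vcal_{1,m}$ are at least zero. We use the following form of Fujita's theorem \cite{Fujita}, obtained by a cyclic cover (\cite{EV}, $\S$~3). If $\Ycal$ is a nonsingular model and $\Mcal$ is a line bundle which is $\QQ$-linearly equivalent to a simple normal crossing divisor with coefficients in $[0,1)$, then $\pi_*(\omega_{\Ycal/C}\otimes\Mcal)$ has nonnegative slopes. By Bertini's theorem this applies, on a suitable admissible model, to
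\begin{equation*}
\Mcal=m\Hcal+\lceil m(\Hcal_j-\Hcal)\rceil.
\end{equation*}
For large $j$, by $(\ref{Cauchy})$, the direct image is a subsheaf of full rank of $\Vcal_{1,m}(Z_{\mathrm{red}})$. So the slopes of $\Vcal_{1,m}$ are at least $-\deg Z_{\mathrm{red}}$. The formation of $\Vcal_{1,m}$ commutes with finite base change, because a basis of the stalk at $v$ has $k$-linearly independent residues at $w_v$. A base change of degree $e$ totally ramified over $Z$ leaves $\deg Z_{\mathrm{red}}$ unchanged, and so improves the bound to $-\deg Z_{\mathrm{red}}/e$. Letting $e\to\infty$ proves the claim. Thus $\Vcal_{1,m}$ is semistable of degree zero.

Fix $i$ such that $\rho_*\omega_{\tilde X}\otimes L^i$ is globally generated, and consider
\begin{equation*}
0\to\Vcal_{0,m}\to\Hom(\Vcal_{1,i},\Vcal_{1,i+m})\to\Hom(\Vcal_{1,i}^{\otimes2},\Vcal_{2,2i+m}),
\end{equation*}
where the last arrow sends $f$ to $s\otimes s'\mapsto sf(s')-s'f(s)$. An element of its kernel is multiplication by a rational section of $L^m$. That section is regular, because a torsion-free sheaf of rank one on the normal variety $X$ has endomorphism sheaf $\Ocal_X$. So the sequence is exact generically, and it is exact at each $v$ because $w_v$ is additive on products. The middle term is semistable of degree zero and the last has slopes at most zero. Hence the image of the last arrow has degree zero, and $\Vcal_{0,m}$ is semistable of degree zero.

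Semistable bundles of degree zero on $C$ form a Tannakian category over $k$. The graded algebra $\bigoplus_m\Vcal_{0,m}$, with the maps $\varphi^*:\Vcal_{0,m}\to\Vcal_{0,dm}$, lies in a Tannakian subcategory generated by finitely many objects. On this subcategory, the fiber functors at the generic point and at a closed point become isomorphic over $\Kbar$ (\cite{DM}, Thm. 3.2). So the section ring of $(X_\Kbar,L)$, together with $\varphi^*$, is defined over $k$.
\end{proof}

\section{The Proof of Theorem~\ref{Main}}\label{ProofSect}

\subsection{Overview}\label{OverSect}

In $\S\S$~\ref{OverSect}--\ref{FormSect} we suppose that $\kappa>0$, and we work in $\Omega=\Omega_{\Kcal/\Kcal_1}$ with $\Kcal_1=\Kcal_0K$. By Proposition~\ref{Product} {\bf (b)}, $\deg$ is a movable curve class on any admissible model $\Ycal$. With respect to such a class, a torsion-free sheaf has a largest subsheaf of maximal slope, and reflexive tensor products of semistable sheaves are semistable (\cite{GKP}, $\S\S$~2 and 4). We apply this to the image of $\Omega^1_\Ycal$ in $\Omega$. We obtain a largest subspace $W\subseteq\Omega$ of maximal slope $\mu=\deg W/r$, where $r=\dim W$, and all $\Sym^NW$ are semistable. By Lemma~\ref{RelDeg} we have $\mu>0$. The span of $\varphi^*W$ has the same dimension and slope as $W$, so it equals $W$.

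We will find a $\varphi$-invariant generator of a power of $\det W$, and show that a root of it has no poles. The main tool is a large supply of symmetric differentials vanishing along fibers.

\subsection{Symmetric differentials}

\begin{prop}\label{Sections}
Let $\epsilon>0$. For arbitrarily large $N$ there are an integer $m\geq1$, a divisor $\afrak$ on $C$ of degree at least $\mu N/2$, a $\Kcal$-basis $\sigma_1,\dots,\sigma_Q$ of $\Sym^NW\otimes L^m$, and an integer $M\geq(1-\epsilon)Q$, such that:
\begin{quote}
{\bf (a)} $w(\sigma_i)\geq0$ for all $i$ and all horizontal $w$; \\
{\bf (b)} $w(\sigma_i)\geq w(\pi^*\afrak)$ for all $i\leq M$ and all $w$.
\end{quote}
\end{prop}
\begin{proof}
Pull back the subsheaf defining $W$ to a higher admissible model $\Ycal$ on which it becomes, modulo torsion, a vector bundle $\Wcal$. The lattice defined by $\Wcal$ at any $w$ is contained in $W\cap\Omega_w$, with equality for essential $w$. Let $\xi$ be the tautological quotient bundle on $\PP(\Wcal)$, a variety of dimension $n+r$. Choose an ample $\Acal$ on $\Ycal$ with $\xi+\Acal$ nef, a rational number $t\in(\mu/2,\mu)$, and a fiber $F=\pi^*v_0$.

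For integers $p,j\geq1$, pass to a model carrying $\Hcal_j$ and consider the nef classes $P_1=\xi+\Acal+p\Hcal_j$ and $P_2=\Acal+tF$. By Siu's inequality (\cite{Lazarsfeld}, Thm. 2.2.15 and Ex. 2.2.33), the volume of $P_1-P_2$ is at least $P_1^{n+r}-(n+r)P_1^{n+r-1}\cdot P_2$. Let $j\to\infty$. All intersection numbers converge by $(\ref{Cauchy})$, and $\Hcal_j^{n+1}=d^{-j}\Hcal^{n+1}\to0$. By Proposition~\ref{Product} {\bf (b)} the lower bound tends to
\begin{equation*}
\frac{(n+r)!}{n!\,(r-1)!}\big((\mu+\deg\Acal)-(\deg\Acal+t)\big)(L^n)\,p^n+O(p^{n-1}).
\end{equation*}
Take $p$ large, then $j$ large, and then $N$ large and divisible; we write $o(1)$ for quantities which can be made arbitrarily small in this way. Let $U$ be the space of global sections of $\Sym^N\Wcal\otimes\Ocal(Np\Hcal_j-NtF)$. Since $Q=\dim\Sym^NW\sim N^{r-1}/(r-1)!$, we have
\begin{equation}\label{Lower}
\dim_kU\geq(1-o(1))\,N(\mu-t)\,Q\,\frac{(Np)^n(L^n)}{n!}.
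\end{equation}

Let $M$ be the dimension of the $\Kcal$-span of $U$, and filter $U$ by order of vanishing along $F$. By semistability of $\Sym^NW$, this order is at most $N(\mu-t)+Np\deg\Hcal_j$ for a nonzero element of $U$. Each graded piece has dimension at most $\dim_KKU$. On the generic fiber, $\Wcal$ embeds in $(L^c)^{\oplus r}$ for a fixed $c$, so $\Sym^N\Wcal$ embeds in $(L^{Nc})^{\oplus Q}$. The projection to some $M$ of these coordinates is injective on the span of $U$. Hence $\dim_KKU\leq M\,h^0(X,L^{N(p+c)})$, and
\begin{equation*}
\dim_kU\leq(1+o(1))\,N(\mu-t)\,M\,\frac{(Np)^n(L^n)}{n!}.
\end{equation*}
Comparison with $(\ref{Lower})$ gives $M\geq(1-\epsilon)Q$.

Put $m=Np$ and choose $\Kcal$-independent $\sigma_1,\dots,\sigma_M\in U$. By $(\ref{Cauchy})$ they satisfy {\bf (b)} with $\afrak=Ntv_0-Npd^{-j}Z$. For large $p$, the sections of $\Wcal\otimes L^p$ on the generic fiber span $W\otimes L^p$. We use products of these to complete the basis.
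\end{proof}

\subsection{An invariant form without poles}\label{FormSect}

Call a valuation $w$ {\em residual} if $W\cap\Omega_w^{\log}\neq W\cap\Omega_w$. Equivalently, $w$ is trivial on $\Kcal_1$ and the residue does not vanish on $W\cap\Omega_w^{\log}$. This property is unchanged by finite extensions, so $w$ is residual if and only if $\varphi(w)$ is. If $w$ has value group $\ZZ$ and $0\neq\eta\in\det W$, then
\begin{equation}\label{LogOrd}
w^{\log}(\eta)=\begin{cases}w(\eta)+1&\text{if $w$ is residual,}\\ w(\eta)&\text{otherwise.}\end{cases}
\end{equation}
Let $\Sigma$ be the set of residual prime divisors of $X$ along which some iterate of $\varphi$ ramifies.

\begin{lem}\label{Theta}
The set $\Sigma$ is finite and $\varphi^{-1}(\Sigma)=\Sigma$. There are $\ell\geq1$ and a nonzero $\theta\in(\det W)^{\otimes\ell}$ such that $\varphi^*\theta\in K^\times\theta$ and $\ord_D(\theta)\leq0$ for every prime divisor $D$ of $X$.
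\end{lem}
\begin{proof}
The set $\Sigma$ is the union of the backward orbits of the residual components $E$ of the ramification divisor. Fix such an $E$. By Lemma~\ref{ClLemma} we can write $P(\varphi^*)E=\dv_Xf$. The function $u=\varphi^*f/f$ satisfies $w_v(u)=0$ for all $v$. Its divisor on $X$ is supported on the backward orbit of $E$, which contains no essential divisor, by Proposition~\ref{Product} {\bf (c)}. So $u\in\Kcal_0$. But the divisors in this backward orbit are residual, hence trivial on $\Kcal_0$. Therefore $(\varphi^*-1)P(\varphi^*)E=\dv_Xu=0$, and the backward orbit is finite. Thus $\Sigma$ is finite, and the inclusion $\varphi^{-1}(\Sigma)\subseteq\Sigma$ must be an equality.

For a generator $\eta$ of $\det W$ consider the divisor on $X$ given by
\begin{equation*}
\Delta(\eta)=\sum_{D\notin\Sigma}\ord_D(\eta)D+\sum_{D\in\Sigma}\ord_D^{\log}(\eta)D.
\end{equation*}
A prime divisor outside $\Sigma$ is unramified or non-residual, so $(\ref{Pull})$ and $(\ref{LogOrd})$ give $\Delta(\varphi^*\eta)=\varphi^*\Delta(\eta)$. Since $\varphi^*\eta\in\Kcal^\times\eta$, the class of $\Delta(\eta)$ is fixed by $\varphi^*$. By Lemma~\ref{ClLemma} it has finite order $\ell$. Choose $f$ with $\dv_Xf=-\ell\Delta(\eta)$ and put $\theta=f\eta^{\otimes\ell}$. Then $\varphi^*\theta/\theta$ has trivial divisor on $X$, and $\ord_D(\theta)$ is $-\ell$ for $D\in\Sigma$ and $0$ otherwise.
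\end{proof}

The next proposition is the central step of the proof.

\begin{prop}\label{NoPoles}
For every horizontal valuation $w$ we have $w^{\log}(\theta)\geq0$. If $w$ is residual, then $w^{\log}(\theta)>0$.
\end{prop}
\begin{proof}
Normalize $w$ to have value group $\ZZ$, and let $w'$ run over $\varphi^{-j}(w)$. If $s$ is a nonzero section of $L^a$ on $X$, then $s^{d^j}$ is a section of $\varphi^{j*}L^a$, and its norm is a section of $L^{ad^{nj}}$. The value of $w$ on nonzero sections of $L^b$ is $O(b)$. So $(\ref{NormEq})$ gives
\begin{equation}\label{Average}
\EE_j\,w'(s)=d^{-(n+1)j}\,w\big(\Nm_j(s^{d^j})\big)=O(d^{-j}).
\end{equation}

Take data as in Proposition~\ref{Sections}, with $\epsilon$ to be chosen later. As $\det\Sym^NW=(\det W)^{\otimes NQ/r}$, we may write
\begin{equation*}
(\sigma_1\wedge\dots\wedge\sigma_Q)^{\otimes\ell}=s\,\theta^{\otimes NQ/r}.
\end{equation*}
Here $s$ is a regular section of $L^{\ell mQ}$ on $X$, by Proposition~\ref{Sections} {\bf (a)} and Lemma~\ref{Theta}. Put $\delta(w')=w'^{\log}(\sigma_1\wedge\dots\wedge\sigma_Q)\geq0$. By $(\ref{Pull})$ and the invariance of $\theta$,
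\begin{equation*}
\ell\,\delta(w')=w'(s)+\frac{NQ}{r}\,w^{\log}(\theta).
\end{equation*}
Averaging and using $(\ref{Average})$, we obtain $w^{\log}(\theta)\geq0$.

Now suppose that $w$ is residual and $w^{\log}(\theta)=0$, so that $\EE_j\,\delta(w')\to0$. We will derive incompatible upper and lower bounds for a multiplicity.

{\em The upper bound.} Choose a basis $\omega_1,\dots,\omega_r$ of $W\cap\Omega_w^{\log}$ in which only $\omega_1$ has nonzero residue. The $\varphi^{j*}\omega_i$ form a basis of $W\cap\Omega_{w'}^{\log}$. For $I=(i_1,\dots,i_r)$ put $|I|'=i_2+\dots+i_r$. For a twisted symmetric differential $\sigma=\sum c_I(\varphi^{j*}\omega)^I$ put
\begin{equation*}
\nu_{j,w'}(\sigma)=\min_I\big(w'(c_I)+|I|'\big),
\end{equation*}
and write $\nu=\nu_{0,w}$. These functions are additive on products, by Gauss's lemma.

Let $0<\gamma<1$, and take $\epsilon<\gamma^{r-1}$ and $N$ large. Then more than $Q-M$ of the monomials of degree $N$ satisfy $|I|'\leq\gamma N$. So every term in the determinant of the coefficient matrix $(c_{i,I})$ of the $\sigma_i$ has a factor $c_{i,I}$ with $i\leq M$ and $|I|'\leq\gamma N$. All entries are $w'$-integral, and therefore
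\begin{equation*}
\min_{i\leq M}\nu_{j,w'}(\sigma_i)\leq\gamma N+\delta(w').
\end{equation*}
For given $j$, a general $k$-linear combination $\sigma$ of $\sigma_1,\dots,\sigma_M$ attains this minimum at each of the finitely many $w'$. Put $e_j=d^{(n+1)j}$. Taking the norm of a polynomial in the $\varphi^{j*}\omega_i$, we form
\begin{equation*}
\tau_j=\Nm_j(\sigma^{d^j})\in\Sym^{Ne_j}W\otimes L^{md^{nj}}.
\end{equation*}
It is a product of conjugates, so as $j\to\infty$,
\begin{equation}\label{Upper}
\nu(\tau_j)/e_j=\EE_j\,\nu_{j,w'}(\sigma)\leq\gamma N+o(1).
\end{equation}

{\em The lower bound.} Weak toroidalization (\cite{ADK}, Thm. 1.1) says that a dominant morphism of varieties can be made a toroidal morphism of nonsingular varieties by projective birational modifications, with the exceptional locus and the preimage of a given proper closed subset of the source lying in the simple normal crossing boundary. We thus obtain a toroidal morphism $(\Ycal,B)\to(T,B_T)$, where $\Ycal$ is an admissible model and $T$ has function field $\Kcal_1$. We arrange that $B$ contains the exceptional divisors of $\Ycal\to\Xcal$, the members of $\Sigma$, and a component $E$ with $w=\ord_E$. These choices are independent of $\gamma$ and $j$. The sheaf $\Ecal$ of relative logarithmic differentials is locally free. Its stalk at a prime divisor $D$ is $\Omega_D^{\log}$ if $D\subseteq B$, and $\Omega_D$ otherwise.

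For every prime divisor $D$ of $\Ycal$, Proposition~\ref{Sections} {\bf (b)}, equation $(\ref{Pull})$ and Gauss's lemma give
\begin{equation*}
\ord_D^{\log}(\tau_j)\geq e_j\,\ord_D(\pi^*\afrak).
\end{equation*}
If $D\not\subseteq B$, the same bound holds for $\ord_D(\tau_j)$. Indeed, either $D$ is not residual and the two orders agree, or $D$ is a residual prime divisor of $X$ outside $\Sigma$ and $\varphi^j$ is unramified above it. In view of $(\ref{Cauchy})$, $\tau_j$ is therefore a global section of $\Sym^{Ne_j}\Ecal\otimes\Mcal_j$, where
\begin{equation*}
\Mcal_j=md^{nj}(\Hcal+\pi^*Z)-e_j\pi^*\afrak.
\end{equation*}

Since $E$ dominates $T$, the residue is a surjection $\Ecal|_E\to\Ocal_E$. It embeds $E$ in $\PP(\Ecal)$, with $\Ocal(1)$ trivial on the image; let $\Ncal$ be the conormal bundle. Extend $\omega_1,\dots,\omega_r$ to a basis of $\Omega_w^{\log}$ by forms with residue zero. A uniformizer of $w$ and the ratios $\omega_i/\omega_1$, $i\geq2$, are then regular parameters of $\PP(\Ecal)$ at the generic point of $E$. So $\tau_j$, viewed as a section of $\Ocal(Ne_j)\otimes\Mcal_j$, has multiplicity exactly $\nu(\tau_j)$ along $E$. Its leading term is a nonzero section of $\Sym^{\nu(\tau_j)}\Ncal\otimes\Mcal_j|_E$.

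Fix an ample $\Acal$ on $E$ such that $\Ncal$ embeds in a direct sum of copies of $\Acal$. Then $\nu(\tau_j)\Acal+\Mcal_j|_E$ is effective. Intersecting with $\Acal^{n-1}$ gives
\begin{equation*}
\nu(\tau_j)/e_j\geq\frac{\mu N}{2}\cdot\frac{F|_E\cdot\Acal^{n-1}}{\Acal^n}-O(d^{-j}).
\end{equation*}
As $E$ is horizontal, $F|_E\cdot\Acal^{n-1}>0$. This contradicts $(\ref{Upper})$ if $\gamma$ was chosen small enough.
\end{proof}

\subsection{Extending invariant relative forms}

The form just constructed is only defined relative to $\Kcal_1$. The following lemma, which concerns a single complex system, will turn it into a global one.

\begin{lem}\label{Hodge}
Let $(X,\varphi,L)$ be a polarized dynamical system over $\CC$, and let $\Kcal_1\supseteq\CC$ be a $\varphi^*$-stable subfield of $\CC(X)$. Let $\eta\neq0$ be a regular $r$-form on a smooth projective model of $\CC(X)/\Kcal_1$, with $\varphi^*\eta\in\CC^\times\eta$. Then $\eta$ is the image of a regular $r$-form on $\tilde X$.
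\end{lem}
\begin{proof}
We may assume that $\Kcal_1$ is algebraically closed in $\CC(X)$, and that it is the function field of the base of a morphism $q:\tilde X\to T$ with connected fibers, of general dimension $s$. Let $g:T\dashrightarrow T$ be induced by $\varphi$. Over a small enough nonsingular Zariski-open set $T^\circ$, the map $q$ is smooth and $\eta$ is a nowhere vanishing section of the Hodge bundle $\Fcal=q_*\Omega^r_{\tilde X/T}$. A line bundle $H$ on $\tilde X$ gives a flat Hermitian form
\begin{equation*}
\langle\alpha,\beta\rangle_H=i^{r^2}\int_{q^{-1}(t)}\alpha\wedge\bar\beta\wedge c_1(H)^{s-r}
\end{equation*}
on $R^rq_*\CC$. Since $L$ is globally generated and big on a general fiber, we may assume that $\langle\,,\rangle_L$ is positive definite on $\Fcal$. Let $\Theta$ be the first Chern form of this metric, and let $\phi=\langle\eta,\eta\rangle_L$. The map $\varphi^*:g^*\Fcal\to\Fcal$ multiplies the metric by a constant. Hence $g^*\Theta=\Theta$ and $\phi\circ g=c\phi$ for a constant $c>0$.

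For a dominant meromorphic self-map of a compact K\"ahler manifold whose topological degree exceeds its other dynamical degrees, repelling periodic points are Zariski-dense (\cite{DNT}, Thm. 1.1). The dynamical degrees of $\varphi$ are $1,d,\dots,d^n$. So there is a repelling periodic point $x\in q^{-1}(T^\circ)$ at which $\rho$ is an isomorphism. Evaluation at $x$ gives $c=1$. Near $x$, both $q^*\Theta$ and $q^*\phi$ are invariant under a contracting inverse branch of an iterate of $\varphi$, so the first vanishes and the second is constant. By real analyticity, $\Theta=0$ and $\phi$ is constant on $T^\circ$.

Let $H$ be ample. By the hard Lefschetz theorem, $\langle\alpha,\beta\rangle_L=\langle\Psi\alpha,\beta\rangle_H$ for a flat endomorphism $\Psi$ preserving Hodge types. Its eigenvalues are constant, so $\det(\Psi|_\Fcal)$ is constant. Thus $\Theta$ is also the first Chern form of the usual Hodge metric. By Griffiths' curvature formula \cite{Griffiths}, that form is a positive multiple of the squared norm of the second fundamental form of $\Fcal$. Hence $\Fcal$ is a flat subbundle. Now $\eta$ is a holomorphic section of constant norm of a unitary flat bundle, so it is flat. Finally, $H^r(\tilde X,\QQ)\to H^0(T^\circ,R^rq_*\QQ)$ is a surjective morphism of Hodge structures (\cite{Deligne}, $\S$~4.1). So $\eta$ comes from $H^{r,0}(\tilde X)$.
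\end{proof}

\subsection{The abelian variety $A_X$}

We return to a system over $K$ with birationally good reduction everywhere, and use the notation of $\S$~\ref{MRCSect}.

\begin{lem}\label{Abelian}
The abelian variety $A_X$ has potential good reduction at every place. If it is isotrivial, then $\Kbar(Y)$ is algebraic over $\Kcal_0\Kbar$.
\end{lem}
\begin{proof}
Extend $K$ so that $A=A_X$, $\psi$, the points of $\ker\psi$, and the cover $\hat X$ are defined over $K$, and so that $A$ is semistable. Let $\hat\Kcal=K(\hat X)$, and keep the names $\varphi$ and $w_v$ on this cover. Let $w$ be the restriction of $w_v$ to $K(A)$.

The subfields $\varphi^*\hat\Kcal$ and $K(A)$ of $\hat\Kcal$ are linearly disjoint over $\psi^*K(A)$, because $\hat X\dashrightarrow A$ has geometrically integral generic fiber. So any $\psi$-preimage of $w$ extends to a $\varphi$-preimage of $w_v$, and hence equals $w$. In particular $w$, regarded as a point of the Berkovich space $A^{\mathrm{an}}$ at $v$, is fixed by the translations by $\ker\psi$.

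Suppose that $A$ has toric rank $s>0$ at $v$. Raynaud's uniformization (\cite{Berkovich}, $\S$~6.5, and \cite{BoschL}) gives $A^{\mathrm{an}}=G^{\mathrm{an}}/\Gamma$, with $G$ semiabelian and $\Gamma$ a lattice of rank $s$. It also gives a map $\trop:A^{\mathrm{an}}\to(\Gamma\otimes\RR)/\Gamma$ compatible with translations. The lift $\tilde\psi$ of $\psi$ multiplies the positive definite form on $\Gamma$ attached to the polarization by a number greater than one. So there is $\gamma\in\Gamma\setminus\tilde\psi(\Gamma)$. A preimage of $\gamma$ under $\tilde\psi$ defines a point $a\in\ker\psi$ with $\trop(a)\neq0$. Translation by $a$ has no fixed point on $A^{\mathrm{an}}$, a contradiction.

Now suppose that $A=A_0\otimes_kK$. Then $\psi$ comes from an endomorphism $\psi_0$ of $A_0$, and $\psi_0^*H\equiv d'H$ for some ample $H$ and $d'>1$. Let $p:\Ycal\to A_0$ be the induced morphism from a suitable admissible model of $\hat\Kcal$. Since $\deg$ is numerical and $\varphi^*$-invariant, $\deg p^*H=d'\deg p^*H$, so $\deg p^*H=0$. Hence no essential valuation is positive on the pullback of an effective divisor of $A_0$. This means that $k(A_0)$ lies in the field of constants of $\hat X$, which is algebraic over $\Kcal_0$. As $\Kbar(Y)\subseteq\Kbar(A)=k(A_0)\Kbar$, the lemma follows.
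\end{proof}

\subsection{The end of the proof}

It remains to show that {\bf (c)} implies {\bf (a)} in Theorem~\ref{Main}. By Proposition~\ref{Criterion}, it suffices to assume $\kappa>0$ and to prove that $A_X$ is not isotrivial.

Write $\theta=f\eta^{\otimes\ell}$ as in the proof of Lemma~\ref{Theta}, and let $X'$ be the normalization of $X$ in $\Kcal(f^{1/\ell})$. It is geometrically integral, because $\ell$ is the exact order of the class of $\Delta(\eta)$, also over $\Kbar$. If $\varphi^*\theta=c\theta$ and $\varphi^*\eta=u\eta$, then after adjoining $c^{1/\ell}$ to $K$ we lift $\varphi$ to $X'$ by $f^{1/\ell}\mapsto c^{1/\ell}u^{-1}f^{1/\ell}$. This makes $X'$ a cover of $X$, and the form $\eta'=f^{1/\ell}\eta$ is invariant up to the constant $c^{1/\ell}$.

Let $w$ be a horizontal valuation of $K(X')$ with value group $\ZZ$. By Proposition~\ref{NoPoles}, the integer $w^{\log}(\eta')$ is nonnegative, and it is positive if $w$ is residual. So $w(\eta')\geq0$ by $(\ref{LogOrd})$. In particular $\eta'$ is regular on a smooth projective model of $K(X')/\Kcal_1$. By Lemma~\ref{Hodge}, applied over $\Kbar\simeq\CC$, it is the image of a regular $r$-form on a resolution of $X'_\Kbar$. That form is pulled back from the MRC quotient $Y'$ of $X'$, and it is nonzero relative to $\Kcal_0\Kbar$. Hence $\Kbar(Y')$ is not algebraic over $\Kcal_0\Kbar$. The constants of $X'$ are algebraic over $\Kcal_0$, so Lemma~\ref{Abelian} shows that $A'=A_{X'}$ is not isotrivial.

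We must now pass from $X'$ back to $X$. Let $A''\neq0$ be the quotient of $A'$ by its largest isotrivial abelian subvariety. By Poincar\'e reducibility, $A''$ has no nonzero isotrivial isogeny factor. It has no elliptic factor either: by Lemma~\ref{Abelian}, the $j$-invariant of such a factor would have no poles, and so would be constant. By Proposition~\ref{MRC} {\bf (b)}, the Galois group of $X'/X$ acts on $Y'$, and all the lifts of its elements form a finite group $G$ of automorphisms of the variety $A'$. Both $G$ and the endomorphism of $A'$ descend to $A''$, and
\begin{equation*}
\Kbar(A''/G)\subseteq\Kbar(A'/G)\subseteq\Kbar(X).
\end{equation*}

We claim that $A''/G$ is not uniruled. Let $\gamma\in G$ act nontrivially on $A''$ with a fixed point, and write its eigenvalues on the tangent space as $e^{2\pi ia_1},e^{2\pi ia_2},\dots$ with $0\leq a_i<1$. By the Reid-Tai criterion (see \cite{KL}), if $\sum a_i\geq1$ for every such $\gamma$, then $A''/G$ has canonical singularities and torsion canonical class, and so is not uniruled. Take the fixed point as origin. For some $e\geq2$ there is a nonzero $\gamma$-stable abelian subvariety $A_e$ on which all eigenvalues of $\gamma$ are primitive $e$-th roots of unity. If $e=2$, then $\sum a_i\geq\frac12\dim A_e\geq1$. If $e\geq3$, then two complex conjugate eigenvalues occur in the tangent space of $A_e$, and again $\sum a_i\geq1$. For otherwise, in the family over a complex curve defined by $A_e$, the subspace $H^{1,0}\subset H^1$ would be a sum of eigenspaces of $\gamma$. It would be flat, and $A_e$ would be isotrivial. This proves the claim.

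It follows that $\Kbar(A''/G)\subseteq\Kbar(Y)$. So the compositum of $\Kbar(Y)$ and $\Kbar(A'')$ inside $\Kbar(\hat X')$ is a finite extension of $\Kbar(Y)$, stable under the dynamics. The normalization $Y_1$ of $Y$ in this field has a polarized endomorphism, so by the ramification formula $K_{Y_1}$ has nonpositive degree with respect to the polarization. On the other hand, $K_{Y_1}$ is $\QQ$-linearly equivalent to the ramification divisor of $Y_1\to Y$, because $K_Y\sim_\QQ0$. Thus $Y_1\to Y$ is \'etale in codimension one. By purity of the branch locus, the normalization of a dominant component of $Y_1\times_YA_X$ is \'etale over $A_X$. It is therefore an abelian variety isogenous to $A_X$, and it dominates $A''$. Since $A''$ is not isotrivial, neither is $A_X$. This proves Theorem~\ref{Main}.

Corollary~\ref{RCCor} follows, since $A_X$ is zero in the first case and is defined over $\kbar$ in the second. \qed

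\section{Two Applications and Two Examples}\label{AppSect}

In this section $k$ is any algebraically closed field, of characteristic zero except in the last example.

\subsection{Families of rationally connected varieties}

A projective bundle over $C$ with a fiberwise endomorphism of degree at least two becomes trivial after base change (\cite{Amerik} and \cite{PST}, $\S$~5.2). The same holds for general rationally connected fibers, even when degenerate fibers are allowed at the outset.

\begin{cor}
Let $\Xcal\to C$ be a surjective morphism from a normal projective variety, with reduced fibers and rationally connected general fiber. Let $\varphi$ be an endomorphism of $\Xcal$ over $C$ which is polarized on the generic fiber. Then there are a finite cover $C'\to C$ and an isomorphism $\Xcal\times_CC'\simeq X_0\times C'$ over $C'$ which carries $\varphi$ to a map of the form $\varphi_0\times\mathrm{Id}$. In particular, all fibers are isomorphic.
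\end{cor}
\begin{proof}
Since the fibers are reduced, $\Xcal$ stays normal after finite base change. By Corollary~\ref{RCCor} we may assume that the generic fiber, with its endomorphism, is $(X_0,\varphi_0)\otimes_kK$. The Picard scheme of $X_0$ is discrete. So we may also assume that a given ample bundle $\Acal$ on $\Xcal$ agrees on the generic fiber with an ample bundle $\Acal_0$ on $X_0$.

By $\S$~\ref{ExtSect} and Proposition~\ref{Unique}, the fibers of $\Xcal$ and of $X_0\times C$ over any $v$ are irreducible and define the same valuation $w_v$. The two models are therefore isomorphic in codimension one, and under this identification $\Acal$ and $\Acal_0$ differ by a line bundle from $C$. Both models are then the relative $\Proj$ of the same sheaf of graded algebras.
\end{proof}

\subsection{Surfaces}

\begin{cor}
Suppose that $(X,\varphi,L)$ has potential good reduction everywhere and is not isotrivial. Then $\dim A_X\geq2$. If $\dim X=2$, then $X_\Kbar$ is the quotient of a non-isotrivial abelian surface with everywhere potential good reduction by a finite group acting freely in codimension one.
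\end{cor}
\begin{proof}
By Theorem~\ref{Main} and Lemma~\ref{Abelian}, $A_X$ is non-isotrivial with everywhere potential good reduction. So it is neither zero nor an elliptic curve. If $\dim X=2$, then $X$ is not uniruled, and Proposition~\ref{MRC} {\bf (c)} applies.
\end{proof}

\subsection{Normality and the characteristic}\label{ExSect}

We close by showing that neither standing hypothesis can be dropped. Each example is a flat projective family of rational surfaces over $C=\PP^1$ with a fiberwise polarized endomorphism, so its generic fiber has good reduction everywhere. If the generic fiber were isotrivial, all but finitely many closed fibers would be isomorphic as dynamical systems.

{\em A non-normal surface in characteristic zero.} For $t=(t_0:t_1)\in\PP^1$, let $R_t\subset k[x,y,z]$ be the graded ring spanned by the forms $f$ with $(t_0\partial_xf+t_1\partial_yf)(0,0,1)=0$. The surface $X_t=\Proj\,R_t$ is $\PP^2$ pinched along the tangent direction $t$ at $(0:0:1)$. Since $R_t$ contains $k[x^2,y^2,z^2]$, the map $(x^2:y^2:z^2)$ descends to a polarized endomorphism of the family. An isomorphism between the systems $X_t$ and $X_{t'}$ lifts to an automorphism of $\PP^2$ which commutes with this map and takes $t$ to $t'$. Only finitely many automorphisms commute with it (\cite{PST}, Prop. 8). So each isomorphism class contains finitely many fibers, and the system is not isotrivial.

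{\em A toric surface in characteristic $p>0$.} Let $C\subset\PP^2$ be a line defined over $\FF_p$. For $P\in C$, let $R_P\subset k[x,y,z]$ be generated by $x^p,y^p,z^p$ and the linear forms vanishing at $P$. Then $X_P=\Proj\,R_P$ is the weighted projective plane $\PP(1,1,p)$, and the map $(x^p:y^p:z^p)$ descends to a polarized endomorphism of the family. The morphism $\PP^2\to X_P$ is an equivariant bijection taking $P$ to the unique singular point. For $P\in C(\bar\FF_p)$, the period of the singular point is therefore the degree of $P$ over $\FF_p$. These degrees are unbounded, so the system is not isotrivial.

\end{document}
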